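\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sph}{S_2^{d-1}}
\newcommand{\Ent}{\mathrm{Ent}^-_\tau}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Sampling Proof of the Low-Temperature Rates\\ for Mean-Field Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
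\maketitle

\begin{abstract}
Shang, Wakayama, Lecu\'e and Suzuki showed that the long-time limit of spherical mean-field Langevin dynamics learns Gaussian single-index and multi-index models at the rates $d/N$ and $Md/N$, up to a logarithm. We give one short proof of their three rate theorems, with no loss in the hypotheses, the constants' dependence or the conclusions. By sampling the second-order Taylor remainder of a network, we write its excess loss as an exact average over a fixed parametric family. Chernoff's bound on a grid then controls all networks at once. This replaces the localized Rademacher complexities, symmetrization, contraction, Talagrand's inequality and peeling of the original argument. The multi-spike structure of the limit follows as well.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a basic instance of \emph{feature learning}. A network of unlimited width, fitted to data generated by a few neurons, can predict almost as well as if the number of neurons were known. Shang, Wakayama, Lecu\'e and Suzuki \cite{SWLS26} proved this for the long-time limit of spherical mean-field Langevin dynamics (MFLD). Their result rests on the answers to two questions:
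\begin{enumerate}
\item \emph{why must a network with small error have its neurons near the hidden indices?}
\item \emph{why does this make an infinite-dimensional model behave like a parametric one?}
\end{enumerate}
The first has an algebraic answer in \cite{SWLS26}, which we keep and prove again in shortened form. The second is answered there by local empirical process theory. We answer it by sampling.

We observe $N\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\bR^d\times\bR$, where $d\ge2$ and $Y=f^\star(X)+\xi$. For a function $g$ of $(X,Y)$, $Pg$ is its mean and $P_Ng$ its sample mean.

\subsection{Spherical Mean-Field Networks and their Long-Time Limit}

Given an activation $\sigma$, each probability measure $\varphi\in\cP(\Sph)$ on the unit sphere defines a network
\[
f_\varphi(z)=\int\sigma(\ip wz)\,\varphi(\dd w).
\]
Let $\tau$ be the uniform law on $\Sph$ and $\Ent(\varphi)=\mathrm{KL}(\varphi\|\tau)$. At temperature $\lambda\ge0$, the estimator is any
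\begin{equation}\label{eq:rerm}
\hat\varphi_\lambda\in\operatorname*{argmin}_{\varphi\in\cP(\Sph)}\big\{P_N(Y-f_\varphi(X))^2+\lambda\Ent(\varphi)\big\},
\end{equation}
with $0\cdot\infty=0$. Minimizers exist, since the objective is lower semicontinuous on a weakly compact set.

Spherical MFLD is the Wasserstein gradient flow of this objective, and for $\lambda>0$ it converges to the minimizer; see \cite{NWS22,Chi22} and, on the sphere, \cite{SWLS26}. That is a separate statement about optimization. The proofs of the rate theorems in \cite{SWLS26} take \eqref{eq:rerm} as the definition of $\hat\varphi_\lambda$, and so do we.

\subsection{Our contributions}

\begin{enumerate}
\item \textit{A sampling representation of the excess loss.} The excess loss of every network is an average of functions from one parametric family, with controlled second moment (Lemma~\ref{lem:sample}). A union bound over that family gives a general risk bound (Theorem~\ref{thm:general}). These two steps are the whole probabilistic argument.

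\item \textit{One proof of the three rate theorems.} Theorems~1, 2 and~3 of \cite{SWLS26} follow by inserting three values of a deterministic constant (Theorem~\ref{thm:index}). The rates need no distinction between odd and even information exponents, and no additional stochastic estimate for nearly orthogonal indices.
\end{enumerate}
No result of \cite{SWLS26} is used in the proofs. Beyond elementary inequalities, we need only the orthogonality of Hermite polynomials and the volumetric covering bound for the sphere.

\subsection{Organization of the paper}

Section~\ref{sec:principle} presents the sampling principle, Section~\ref{sec:index} applies it to Gaussian index models, and Section~\ref{sec:outlook} concludes. Appendices~\ref{app:principle} and~\ref{app:index} contain all the proofs. Appendix~\ref{app:discussion} compares them with earlier work.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the norm of $L^2(\bP_X)$ and $\|\cdot\|_F$ for the Frobenius norm of a tensor. The moment tensors are $\cT_m(\varphi)=\int w^{\otimes m}\varphi(\dd w)$. The Hermite coefficients are $b_m=\bE[\sigma(G)\mathrm{He}_m(G)]$, where $G\sim\mathcal N(0,1)$ and $\bE\,\mathrm{He}_m(G)^2=m!$. We set $\psi(s)=s(1+\log(e/s))$ for $s>0$ and $\psi(0)=0$. The error and the excess loss of $\varphi$ are
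\[
h_\varphi=f_\varphi-f^\star,\qquad \cL_\varphi(z,y)=(y-f_\varphi(z))^2-(y-f^\star(z))^2 .
\]

\section{A Sampling Principle for Mean-Field Networks}\label{sec:principle}

The following assumption is in force throughout.

\begin{Assumption}[Well-specified Gaussian model]\label{ass:base}
The input is $X\sim\mathcal N(0,I_d)$, the noise $\xi$ is centered and independent of $X$, and $\sigma\in C^3(\bR)$. A constant $\Lambda\ge1$ bounds $|\xi|$, $|\sigma|$, $|\sigma'|$, $|\sigma''|$ and $|\sigma'''|$. The target is $f^\star=f_{\varphi^\star}$, where $\varphi^\star=\sum_{j=1}^Ma_j^\star\delta_{w_j^\star}\in\cP(\Sph)$ and all $a_j^\star>0$.
\end{Assumption}

In particular $P\cL_\varphi=\|h_\varphi\|^2$. Below, $C_\Lambda$ denotes a constant that depends only on $\Lambda$ and may change from line to line.

\subsection{An Unbiased Parametric Representation of the Excess Loss}

Fix \emph{centers} $c_1,\dots,c_J\in\Sph$ with Voronoi cells $V_1,\dots,V_J$, ties going to the smallest index. Put
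\[
\dist(w)=\min_j|w-c_j|,\qquad S(\varphi)=\int\dist(w)^2\,\varphi(\dd w)\in[0,4].
\]
Maurey's method \cite{Pis81,Bar93} replaces $f_\varphi$ by an average of $n$ random neurons. This costs $1/n$ in squared error and $nd\log N/N$ in complexity, and so gives only the rate $\sqrt{d\log N/N}$. We instead keep the first-order expansion of $f_\varphi$ at the centers exactly, and sample only the remainder. The squared error then drops to $S(\varphi)^2/n$.

For $n\ge1$, let $\Theta$ be the set of all $\theta=\big((\alpha_j,\beta_j)_{j\le J},(u_i,e_i)_{i\le n},v\big)$ in which the scalars $\alpha_j$ and the vectors $\beta_j,u_i,e_i,v\in\bR^d$ each have norm at most $2$. It is a convex subset of $[-2,2]^p$, where $p=J(d+1)+(2n+1)d\le3(J+n)d$. Define
\begin{align*}
F_\theta(z)&=\sum_{j=1}^J\Big[\alpha_j\sigma(\ip{c_j}z)+\sigma'(\ip{c_j}z)\ip{\beta_j}z\Big]+\frac1n\sum_{i=1}^n\sigma''(\ip{u_i}z)\ip{e_i}z^2,\\
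g_\theta(z,y)&=\big(F_\theta(z)-f^\star(z)\big)\big(\sigma(\ip vz)+f^\star(z)-2y\big).
\end{align*}
Finally, let $t=1/(3000\Lambda^4)$ and let $\Gamma(\theta)=P\big[g_\theta^2e^{t|g_\theta|}\big]$ be the variance proxy in Chernoff's bound.

\begin{Lemma}[Sampling]\label{lem:sample}
For every $\varphi\in\cP(\Sph)$ there is a random element $\theta$ of $\Theta$ such that
\[
\bE_\theta\, g_\theta=\cL_\varphi\ \text{ pointwise},\qquad
t\,\bE_\theta\Gamma(\theta)\le\frac12\Big(\|h_\varphi\|^2+\frac{S(\varphi)^2}n\Big).
\]
\end{Lemma}

\subsection{From Growth to Estimation Rates}

A deviation bound that is linear in $\Gamma(\theta)$ can be averaged over $\theta$. This gives the next proposition.

\begin{Proposition}\label{prop:dev}
Let $x\ge1$ and $n\ge1$. With probability at least $1-3e^{-x}$, all $\varphi\in\cP(\Sph)$ satisfy
\[
|(P-P_N)\cL_\varphi|\le\frac14\Big(\|h_\varphi\|^2+\frac{S(\varphi)^2}n\Big)+C_\Lambda\frac{(J+n)d\log N+x}N .
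\]
\end{Proposition}

\begin{Definition}[Growth]
The model has \emph{$(J,K)$-growth} if there are $J$ centers such that $S(\varphi)\le K\|h_\varphi\|$ for every $\varphi\in\cP(\Sph)$.
\end{Definition}

Under growth, about $K^2$ samples of the remainder suffice, whatever the value of $N$.

\begin{Theorem}\label{thm:general}
Suppose that the model has $(J,K)$-growth. Let $x\ge1$ and $0\le\lambda d\le1$. With probability at least $1-3e^{-x}$, every minimizer in \eqref{eq:rerm} satisfies
\[
\|f_{\hat\varphi_\lambda}-f^\star\|^2+\lambda\Ent(\hat\varphi_\lambda)\le C_\Lambda\Big[\frac{(J+K^2)\,d\log N+x}N+\psi(\lambda d)\Big].
\]
\end{Theorem}

\section{Growth and Estimation in Gaussian Index Models}\label{sec:index}

\subsection{The Three Index Models}

Each model of \cite{SWLS26} adds one of the following conditions to Assumption~\ref{ass:base}. Each comes with a set $\cM$ of Hermite levels, and we write $H=\max_{m\in\cM}\sqrt{m!}/|b_m|$.

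\begin{Assumption}[Single index]\label{ass:single}
$M=1$, and $k=\min\{m\ge1:b_m\ne0\}$ is finite. Here $\cM=\{k\}$ and $w^\star=w_1^\star$.
\end{Assumption}

\begin{Assumption}[Separated indices]\label{ass:multi}
$M\ge2$, $\Delta=\min_{i\ne j}(1-\ip{w_i^\star}{w_j^\star})>0$, and $b_m\ne0$ for all $m\in\cM=\{1,\dots,M\}$.
\end{Assumption}

\begin{Assumption}[Frame of indices]\label{ass:frame}
$M\ge2$, the matrix $W=[w_1^\star|\cdots|w_M^\star]$ satisfies $\|W^\top W-I_M\|_{\rm op}\le\eta$ for some $\eta\in(0,1/2)$, and $b_m\ne0$ for all $m\in\cM=\{2,3,4\}$.
\end{Assumption}

\subsection{Growth and the Multi-Spike Structure}

The two statements of this subsection are deterministic. Up to constants, both appear in \cite{SWLS26}.

\begin{Proposition}\label{prop:growth}
The model has $(J,K)$-growth in each of the following cases.
\begin{enumerate}
\item Under Assumption~\ref{ass:single}, with the two centers $\pm w^\star$ and $K=2H$. For odd $k$, one may also take the single center $w^\star$ and $K=2H/\kappa_k$, where $\kappa_k=\inf_{-1\le s<1}\frac{1-s^k}{1-s}\ge\frac12$.
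\item Under Assumption~\ref{ass:multi}, with the centers $w_1^\star,\dots,w_M^\star$ and $K=2^{M+1}(4/\Delta)^{M-1}H$.
\item Under Assumption~\ref{ass:frame}, with the same centers and $K=312\,\gamma^{-2}H\sqrt M$, where $\gamma=\sqrt{2-2\eta}-1$.
\end{enumerate}
\end{Proposition}

The second statement concerns parameter recovery and is not needed for the rates.

\begin{Proposition}\label{prop:spikes}
Under Assumption~\ref{ass:multi}, take $c_j=w_j^\star$. There is a constant $C=C(M,\Delta,H)$ such that, for all $\varphi$ and $j$,
\[
|\varphi(V_j)-a_j^\star|+\Big|\int_{V_j}(w-w_j^\star)\,\varphi(\dd w)\Big|+\int_{V_j}|w-w_j^\star|^2\,\varphi(\dd w)\le C\|h_\varphi\| .
\]
\end{Proposition}

\subsection{The \texorpdfstring{$d/N$}{d/N} and \texorpdfstring{$Md/N$}{Md/N} Convergence Rates}

\begin{Theorem}\label{thm:index}
Let $N\ge2$, $x\ge1$ and $0\le\lambda d\le1$. Set $r_*^2=C\big[(D+x)/N+\psi(\lambda d)\big]$, where $C$ is large enough and
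\begin{enumerate}
\item under Assumption~\ref{ass:single}, $D=d\log N$ and $C$ depends only on $\Lambda$ and $H$;
\item under Assumption~\ref{ass:multi}, $D=Md+d\log N$ and $C$ depends only on $\Lambda$, $H$, $M$ and $\Delta$;
\item under Assumption~\ref{ass:frame}, $D=Md\log N$ and $C$ depends only on $\Lambda$, $H$ and $\eta$.
\end{enumerate}
With probability at least $1-3e^{-x}$, every minimizer in \eqref{eq:rerm} satisfies
\[
\|f_{\hat\varphi_\lambda}-f^\star\|^2+\lambda\Ent(\hat\varphi_\lambda)\le r_*^2,
\qquad
\|\cT_m(\hat\varphi_\lambda)-\cT_m(\varphi^\star)\|_F^2\le\frac{m!}{b_m^2}\,r_*^2\quad(m\in\cM),
\]
and $S(\hat\varphi_\lambda)\le Kr_*$ for the centers and constants of Proposition~\ref{prop:growth}.
\end{Theorem}

Three comments relate this theorem to \cite{SWLS26}.
\begin{enumerate}
\item The three cases contain Theorems~1, 2 and~3 of that paper. Those are stated for $\lambda d\le c_0<1$, with $\log(C_0dN)$ in place of $\log N$ and with probability $1-4e^{-x}$. As there, $C$ may depend on $M$ in the second case but not in the third.

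\item Theorem~\ref{thm:general} gives slightly more. The coefficients of $x/N$ and of $\psi(\lambda d)$ do not depend on $M$, on the separation or on the Hermite coefficients.

\item The concentration results of \cite[Propositions~1 and~2]{SWLS26} follow on the same event. The right side of Proposition~\ref{prop:spikes} is at most a constant times $r_*$ at $\hat\varphi_\lambda$, and Markov's inequality gives $\hat\varphi_\lambda(\dist>\rho)\le Kr_*/\rho^2$. In the single-index model, let $F$ be $1$-Lipschitz on $\Sph$ if $k$ is odd, or on $\Sph/\{\pm1\}$ if $k$ is even. Its variance under $\hat\varphi_\lambda$ is at most $\int(F-F(w^\star))^2\,\dd\hat\varphi_\lambda\le S(\hat\varphi_\lambda)\le Kr_*$, so Chebyshev's inequality applies.
\end{enumerate}

\section{Summary and Outlook}\label{sec:outlook}

The rate $(J+K^2)d\log N/N$ is a parameter count. The masses and barycenters at the centers account for about $Jd$ parameters, and the sampled remainder for about $K^2d$. The geometry of the hidden indices enters only through $J$ and $K$.

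Like the original proof, ours leaves a factor $\log N$, which comes from the grid. It also leaves a constant that deteriorates as two indices merge. We do not address the conjecture of \cite{SWLS26} that prediction needs no separation.

\appendix

\section{Proof of the Sampling Principle}\label{app:principle}

\subsection{Proof of Lemma~\ref{lem:sample}}

Write $h=h_\varphi$ and $S=S(\varphi)$, and let $c(w)=c_j$ for $w\in V_j$.

\paragraph{The sample.}
Taylor's formula at $c=c(w)$ reads
\begin{equation}\label{eq:taylor}
\sigma(\ip wz)=\sigma(\ip cz)+\sigma'(\ip cz)\ip{w-c}z+\int_0^1(1-s)\,\sigma''(\ip{c+s(w-c)}z)\ip{w-c}z^2\,\dd s .
\end{equation}
Take $\alpha_j=\varphi(V_j)$ and $\beta_j=\int_{V_j}(w-c_j)\,\varphi(\dd w)$. Draw $(w,s)\in\Sph\times[0,1]$ from the probability measure $S^{-1}\dist(w)^2\varphi(\dd w)\otimes2(1-s)\,\dd s$, and set
\[
u=c(w)+s(w-c(w)),\qquad e=\sqrt{S/2}\;\frac{w-c(w)}{\dist(w)},\qquad q(z)=\sigma''(\ip uz)\ip ez^2 .
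\]
If $S=0$, take $u=e=0$. Then $\bE_\theta q(z)$ is the $\varphi$-integral of the last term of \eqref{eq:taylor}. Let $(u_i,e_i,q_i)_{i\le n}$ be independent copies of $(u,e,q)$, and draw $v\sim\varphi$ independently of them. This defines $\theta\in\Theta$, and integrating \eqref{eq:taylor} gives
\[
F_\theta-f^\star=h+Z,\qquad Z=\frac1n\sum_{i=1}^n(q_i-\bE_\theta q).
\]
The two factors of $g_\theta$ are independent, so $\bE_\theta g_\theta=h\cdot(f_\varphi+f^\star-2y)=\cL_\varphi$.

\paragraph{The variance proxy.}
Evaluate all functions at $(X,Y)$, independent of $\theta$, and let $\bE$ average over both. The second factor of $g_\theta$ equals $\sigma(\ip vX)-f^\star(X)-2\xi$, so it is bounded by $4\Lambda$. Hence $|g_\theta|\le8\Lambda\max(|h|,|Z|)$. Since $|h|\le2\Lambda$ and $e^{16\Lambda^2t}\le2$, Cauchy--Schwarz gives
\[
\bE_\theta\Gamma(\theta)\le64\Lambda^2\Big(2\|h\|^2+(\bE Z^4)^{1/2}\big(\bE e^{16\Lambda t|Z|}\big)^{1/2}\Big).
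\]
As $|e|^2=S/2\le2$, we have $|q|\le\frac12\Lambda SG^2\le2\Lambda G^2$ with $G$ standard Gaussian. Given $X$, the variable $Z$ is an average of $n$ independent centered terms. Expanding its fourth power and using $\bE G^8=105$,
\[
\bE Z^4\le\frac3{n^2}\,\bE(q-\bE_\theta q)^4\le\frac{48}{n^2}\,\bE q^4\le\frac{315\,\Lambda^4S^4}{n^2}.
\]
By Jensen's inequality,
\[
\bE e^{16\Lambda t|Z|}\le\bE e^{32\Lambda t|q|}\le\bE e^{G^2/4}=\sqrt2 .
\]
Since $(315\sqrt2)^{1/2}\le22$, we get $\bE_\theta\Gamma(\theta)\le1408\Lambda^4(\|h\|^2+S^2/n)$. Multiplying by $t$ finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:dev}}

Since $|\cL_\varphi|\le8\Lambda^2$, the claim is trivial if $p>N$ or $x>N$. Assume therefore that $p,x\le N$, so that also $J,d\le N$.

\paragraph{The grid.}
Cut $[-2,2]^p$ into $(4N^6)^p\le N^{8p}$ cubes of side $N^{-6}$. In each cube that meets $\Theta$, choose a point $\theta'\in\Theta$ that minimizes $\Gamma$ on the intersection up to $1/N$. The inequality $e^y\le1+y+\frac12y^2e^{|y|}$ gives
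\[
Pe^{\pm t(g_{\theta'}-Pg_{\theta'})}\le e^{t^2\Gamma(\theta')/2}.
\]
By Chernoff's bound and a union bound, with probability at least $1-2e^{-x}$ all chosen points satisfy
\begin{equation}\label{eq:grid}
|(P-P_N)g_{\theta'}|\le\frac t2\,\Gamma(\theta')+\frac{8p\log N+x}{tN}.
\end{equation}

\paragraph{Leaving the grid.}
On $\Theta$ we have $|F_\theta(z)-f^\star(z)|\le C_\Lambda J(1+|z|)^2$. Each partial derivative in $\theta$ is at most $4\Lambda(1+|z|)^3$ in absolute value for the first factor of $g_\theta$, and at most $\Lambda|z|$ for the second. Thus each partial derivative of $g_\theta(X,Y)$ is bounded by $C_\Lambda J(1+|X|)^3$.

Since $\bE e^{|X|^2/4}=2^{d/2}$, the event $\max_i|X_i|\le3N$ fails with probability at most $N2^{d/2}e^{-9N^2/4}\le e^{-N}\le e^{-x}$. On this event, $(P+P_N)(1+|X|)^3$ is at most an absolute constant times $N^3$. So if $\theta\in\Theta$ lies in the cube of $\theta'$,
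\[
|(P-P_N)(g_\theta-g_{\theta'})|\le C_\Lambda\,pJN^3\cdot N^{-6}\le C_\Lambda/N .
\]
Also $\Gamma(\theta')\le\Gamma(\theta)+1/N$. With \eqref{eq:grid}, this shows that with probability at least $1-3e^{-x}$,
\begin{equation}\label{eq:all}
|(P-P_N)g_\theta|\le\frac t2\,\Gamma(\theta)+C_\Lambda\frac{p\log N+x}N\qquad\text{for all }\theta\in\Theta .
\end{equation}

\paragraph{Averaging.}
Fix a sample for which \eqref{eq:all} holds. For any $\varphi$, average \eqref{eq:all} over the random $\theta$ of Lemma~\ref{lem:sample}, and use $|(P-P_N)\cL_\varphi|\le\bE_\theta|(P-P_N)g_\theta|$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Apply Proposition~\ref{prop:dev} with $n=\lfloor K^2\rfloor+1$, so that $S(\varphi)^2/n\le\|h_\varphi\|^2$. On its event, all $\varphi$ satisfy
\[
\big|P_N\cL_\varphi-\|h_\varphi\|^2\big|\le\tfrac12\|h_\varphi\|^2+\varepsilon,\qquad \varepsilon=C_\Lambda\frac{(J+K^2)d\log N+x}N .
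\]
Since $\hat\varphi_\lambda$ minimizes $P_N\cL_\varphi+\lambda\Ent(\varphi)$, it follows that for every $\varphi$,
\begin{equation}\label{eq:oracle}
\tfrac12\|h_{\hat\varphi_\lambda}\|^2+\lambda\Ent(\hat\varphi_\lambda)\le\tfrac32\|h_\varphi\|^2+\lambda\Ent(\varphi)+2\varepsilon .
\end{equation}
If $\lambda=0$, take $\varphi=\varphi^\star$. Otherwise let $\rho=\sqrt{\lambda d}\le1$, and obtain $\varphi$ from $\varphi^\star$ by spreading each atom $w_j^\star$ uniformly over the cap $\{w\in\Sph:|w-w_j^\star|\le\rho\}$. As $\sigma$ is $\Lambda$-Lipschitz, $\|h_\varphi\|^2\le\Lambda^2\rho^2\le\Lambda^2\psi(\lambda d)$.

The sphere is covered by at most $(3/\rho)^d$ caps of radius $\rho$ \cite[Section~4.2]{Ver18}, so each has $\tau$-measure at least $(\rho/3)^d$. Hence $\dd\varphi/\dd\tau\le(3/\rho)^d$, and $\lambda\Ent(\varphi)\le\lambda d\log(3/\rho)\le\psi(\lambda d)$. Insert both bounds in \eqref{eq:oracle}. \qed

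\section{Proofs for the Gaussian Index Models}\label{app:index}

\subsection{Polynomial Test Functions}

For unit vectors $v,w$, one has $\bE[\mathrm{He}_m(\ip vX)\mathrm{He}_l(\ip wX)]=m!\ip vw^m\mathbf 1_{m=l}$ \cite[Section~11.2]{OD14}. Therefore
\[
\bE[\sigma(\ip vX)\sigma(\ip wX)]=\sum_{m\ge0}\frac{b_m^2}{m!}\ip vw^m .
\]
The series converges uniformly, because $\sum_m b_m^2/m!=\bE\sigma(G)^2$. Integrating against $\varphi-\varphi^\star$ in both variables gives
\begin{equation}\label{eq:parseval}
\|h_\varphi\|^2=\sum_{m\ge1}\frac{b_m^2}{m!}\,\|\cT_m(\varphi)-\cT_m(\varphi^\star)\|_F^2 .
\end{equation}
For a polynomial written as $Q(w)=A_0+\sum_{m\in\cM}\ip{A_m}{w^{\otimes m}}_F$, put $[Q]=\sum_{m\in\cM}\|A_m\|_F$. By \eqref{eq:parseval} and Cauchy--Schwarz,
\begin{equation}\label{eq:test}
\Big|\int Q\,\dd(\varphi-\varphi^\star)\Big|\le H\,[Q]\,\|h_\varphi\| .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:growth}}

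Suppose that $Q$ vanishes at the hidden indices and that $\dist^2\le aQ$ on the sphere. Then \eqref{eq:test} gives growth with $K=aH[Q]$. We use the three polynomials of \cite{SWLS26}.

\paragraph{Single index.}
Let $s=\ip w{w^\star}$ and $Q=1-s^k$, so that $[Q]=1$. For the centers $\pm w^\star$ we have $\dist^2=2(1-|s|)\le2Q$, whatever the parity of $k$. For odd $k$ we also have $|w-w^\star|^2=2(1-s)\le2Q/\kappa_k$. Here $\kappa_k\ge\frac12$, because $1-s^k\ge1-s$ on $[0,1]$ and $1-s^k\ge1$ on $[-1,0]$.

\paragraph{Separated indices.}
Let $\ell_j(w)=1-\ip w{w_j^\star}$, which equals $\frac12|w-w_j^\star|^2$ on the sphere, and let $Q=\prod_j\ell_j$. Expanding the product gives $[Q]\le2^M$. If $w\in V_j$ and $i\ne j$, then
\[
2\Delta\le|w_i^\star-w_j^\star|^2\le4|w-w_i^\star|^2=8\ell_i(w).
\]
Hence $Q\ge\frac12(\Delta/4)^{M-1}\dist^2$.

\paragraph{Frame of indices.}
Let $B=(W^\top W)^{-1}$, let $v_1,\dots,v_M$ be the columns of $WB$, and put $y_j=\ip{v_j}w$. Then $Wy=\Pi w$, where $\Pi=WBW^\top$ is the orthogonal projection onto the range of $W$. Define
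\[
Q(w)=1-\ip w{\Pi w}+\sum_{j=1}^My_j^2(1-y_j)^2 .
\]
At $w=w_i^\star$ the vector $y$ is the $i$-th coordinate vector, so $Q$ vanishes there. We have $\|\Pi\|_F=\sqrt M$, $\ip{v_i}{v_j}=B_{ij}$ and $\|B\|_{\rm op}\le2$. Thus, for $m\ge2$,
\[
\Big\|\sum_jv_j^{\otimes m}\Big\|_F^2=\sum_{i,j}B_{ij}^m\le2^{m-2}\|B\|_F^2\le2^mM ,
\]
and $[Q]\le(1+2+2\sqrt8+4)\sqrt M\le13\sqrt M$.

Now let $|w|=1$ and round each $y_j$ to a nearest $\epsilon_j\in\{0,1\}$. Then $|y_j-\epsilon_j|\le2|y_j(1-y_j)|$, so
\[
|w-W\epsilon|^2=|w-\Pi w|^2+|W(y-\epsilon)|^2\le|w-\Pi w|^2+\tfrac32|y-\epsilon|^2\le6Q(w).
\]
If $\epsilon$ has exactly one nonzero entry, then $W\epsilon$ is a center. Otherwise $W\epsilon=0$ or $|W\epsilon|\ge\sqrt{2-2\eta}$, so $|w-W\epsilon|\ge\gamma$, while $\dist(w)\le2$. In both cases $\dist(w)\le2\gamma^{-1}|w-W\epsilon|$. Hence $\dist^2\le24\gamma^{-2}Q$. \qed

\subsection{Proof of Theorem~\ref{thm:index}}

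Insert Proposition~\ref{prop:growth} in Theorem~\ref{thm:general}. In the first two cases, $J+K^2$ depends only on the quantities allowed for $C$. In the third, $J+K^2=(1+312^2\gamma^{-4}H^2)M$. This proves the risk bound. The moment bounds then follow from \eqref{eq:parseval}, and the bound on $S(\hat\varphi_\lambda)$ from growth. \qed

\subsection{Proof of Proposition~\ref{prop:spikes}}

The third term is at most $S(\varphi)\le K\|h_\varphi\|$. For the other two, let $A(w)=\alpha+\ip\beta{w-w_j^\star}$ with $|\alpha|,|\beta|\le1$, and set
\[
L=\prod_{i\ne j}\frac{\ell_i}{\ell_i(w_j^\star)},\qquad R(w)=L(w)\big(A(w)-\alpha\ip{\nabla L(w_j^\star)}{w-w_j^\star}\big).
\]
The polynomial $R$ is a product of $M$ affine functions whose constant terms and gradients are bounded in terms of $M$ and $\Delta$. The same is therefore true of $[R]$, and of the Hessian of $R$ on the unit ball.

At $w_j^\star$, the functions $R$ and $A$ have the same value and gradient. For $i\ne j$, $R$ contains the factor $\ell_i$, which equals $\frac12\dist^2$ on $V_i$. Hence $|R-A\mathbf 1_{V_j}|\le C(M,\Delta)\dist^2$ on the sphere, and $\int R\,\dd\varphi^\star=\alpha a_j^\star$. By \eqref{eq:test} and growth,
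\[
\Big|\int_{V_j}A\,\dd\varphi-\alpha a_j^\star\Big|\le H[R]\,\|h_\varphi\|+C(M,\Delta)\,S(\varphi)\le C\|h_\varphi\| .
\]
Take $(\alpha,\beta)=(1,0)$ for the mass. Take $\alpha=0$ and the supremum over $\beta$ for the barycenter. \qed

\section{Further Discussions}\label{app:discussion}

\subsection{Comparison with the Original Proof}

We know of no earlier proof of these theorems other than that of \cite{SWLS26}. From it we take the growth inequality and its polynomials, the Taylor expansion on Voronoi cells, the comparison \eqref{eq:oracle} and the use of caps. Here the cap estimate needs only the Lipschitz bound on $\sigma$, and the polynomial inequalities have shorter proofs.

The main difference is the passage from growth to uniform deviations. In \cite{SWLS26}, a net argument first bounds the operator norm of a random Hessian. That estimate and a separate one for a finite-dimensional space give a localized Rademacher complexity. Symmetrization and contraction transfer it to the loss, the Talagrand--Bousquet inequality gives a tail bound at each radius, and peeling combines the radii. The frame case calls for a further projected multiplier bound, which is stated there without proof.

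Here the independent neuron $v$ makes the loss an average of products, so contraction is not needed. Chernoff's bound with one fixed $t$ is linear in the variance proxy, so no radius has to be fixed and nothing is peeled. The frame case changes only the number $n$ of samples.

\subsection{Comparison with Other Sampling and Moment Arguments}

Sampling from a convex combination is Maurey's idea \cite{Pis81}, brought to neural networks by Barron \cite{Bar93}. The closest uses known to us are those of Lecu\'e \cite{Lec13} and Bellec \cite{Bel17} for convex aggregation, and of Klusowski and Barron \cite{KB16} for ridge functions. In these works, too, bounds over a discrete family of sampled functions are transferred to a convex hull, but the atoms themselves are sampled. What we add is to sample only the Taylor remainder, with weights proportional to $\dist^2$. Under growth, the sampling error is then proportional to the estimation error.

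Splitting the residual of an over-parameterized network into an averaged part and a higher-order part, controlled by test functions, appears in Zhou, Ge and Jin \cite{ZGJ21}. Polynomial test functions for finitely supported measures are standard in the method of moments; see Wu and Yang \cite{WY20}. Zhang and Volgushev \cite{ZV26} prove an analogous adaptation to finite support for the nonparametric maximum likelihood estimator in Gaussian and Poisson mixtures. Their rate has no logarithm, but it is asymptotic and in fixed dimension.

\begin{thebibliography}{SWLS26}

\bibitem[Bar93]{Bar93}
A.~R. Barron. Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory}, 39(3):930--945, 1993.

\bibitem[Bel17]{Bel17}
P.~C. Bellec. Localized Gaussian width of $M$-convex hulls with applications to Lasso and convex aggregation. arXiv:1705.10696, 2017.

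\bibitem[Chi22]{Chi22}
L.~Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. \emph{Transactions on Machine Learning Research}, 2022.

\bibitem[KB16]{KB16}
J.~M. Klusowski and A.~R. Barron. Risk bounds for high-dimensional ridge function combinations including neural networks. arXiv:1607.01434, 2016.

\bibitem[Lec13]{Lec13}
G.~Lecu\'e. Empirical risk minimization is optimal for the convex aggregation problem. \emph{Bernoulli}, 19(5B):2153--2166, 2013.

\bibitem[NWS22]{NWS22}
A.~Nitanda, D.~Wu and T.~Suzuki. Convex analysis of the mean field Langevin dynamics. In \emph{AISTATS}, 2022.

\bibitem[O'D14]{OD14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Pis81]{Pis81}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, expos\'e~5, \'Ecole Polytechnique, 1981.

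\bibitem[SWLS26]{SWLS26}
Z.~Shang, T.~Wakayama, G.~Lecu\'e and T.~Suzuki. The geometry of statistical feature learning in mean-field Langevin dynamics. arXiv:2606.31429, 2026.

\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[WY20]{WY20}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.}, 48(4):1981--2007, 2020.

\bibitem[ZGJ21]{ZGJ21}
M.~Zhou, R.~Ge and C.~Jin. A local convergence theory for mildly over-parameterized two-layer neural network. arXiv:2102.02410, 2021.

\bibitem[ZV26]{ZV26}
Y.~Zhang and S.~Volgushev. Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087, 2026.

\end{thebibliography}
\end{document}
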